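\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}

\begin{document}

\title{Averages of averages:\\ a short proof that space-time diffusion maps converge}
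\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coherent sets of a time-dependent flow can be computed from trajectory data with the space-time diffusion maps of Banisch and Koltai. Their main theorem identifies the infinite-data limit of this method with a time average of forward-backward transfer operators, up to a bias $\cO(\eps^2)$, and gives the error $\cO(\eps^{-d/4}m^{-1/2})$ for $m$ trajectories and scale $\eps$. We give a short, elementary proof which quotes no result on diffusion maps. One moment estimate yields both the rate and almost sure convergence, and one exact identity yields the bias. The identity also shows how regular the observable has to be. The bias is $\cO(\eps^2)$ for Lipschitz observables and $\cO(\eps^{3/2})$ for bounded ones, and the latter exponent cannot be improved.
\end{abstract}

\section{Introduction}\label{sec:intro}

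A \emph{coherent set} is a region which a flow carries along while exchanging little mass with the surroundings, even in the presence of weak diffusion~\cite{FSM10}. Ocean eddies and the polar vortex are familiar instances. In Froyland's framework~\cite{Fr13} such sets are read off from an operator which transports a function forward, diffuses it, and transports it back. The small-diffusion limit of this operator leads to the dynamic Laplacian~\cite{Fr15}.

Often the flow is known only through finitely many trajectories. Some methods cluster these by a dynamical distance~\cite{FP15,HKTH16}. Banisch and Koltai~\cite{BK17} instead build a diffusion map~\cite{CL06} on every time slice and average over time. Their main result~\cite[Theorem~3]{BK17} connects the resulting matrix with Froyland's operator. The only proof of it that we know is the original one. It imports the sampling estimates of~\cite{HAL05} and the kernel expansions of~\cite{CL06}, passes through two lemmas, and ends with a three-step comparison which counts coinciding image points. Along the way, estimates for a fixed test function are applied to functions built from the sample.

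For static data there is a large literature on such limits. Pointwise results~\cite{HAL05,HAL07,Si06,CW21} split the error into a bias, treated by Taylor expansion, and a sampling error, treated by concentration inequalities. Spectral results are given in~\cite{CW21,WR21}. The closest construction to the one studied here is the two-step landmark kernel of Shen and Wu~\cite{SW20}, for which the intermediate points form a second, independent sample. Cheng and Wu~\cite{CW26} track how the bias of a diffusion map relative to the heat semigroup depends on the regularity of the test function.

Here we prove the theorem of Banisch and Koltai from scratch, in about two pages. We keep the usual splitting of the error, and use throughout that the matrix and its limit are \emph{weighted averages of weighted averages}. This has three consequences.
\begin{enumerate}[(i)]
\item The dynamics enters only through the mean of a Monte Carlo sum, so non-injective maps need no separate treatment.
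\item Small random denominators are controlled by a deterministic inequality, because each data point is its own neighbor. We need no exceptional events and no uniform law of large numbers.
\item The bias is the difference of two averages of one function. It is bounded by a product of two oscillations, and the observable is never expanded.
\end{enumerate}
The tools are classical. We use the exponential moment bound behind Bernstein's inequality, applied with sample points held fixed as in~\cite{HAL07,CW21}, and the usual identity for a quotient from kernel regression~\cite{GKKW02}. Our bias identity is an exact counterpart of a covariance term which appears, to first order in $\eps$, in~\cite[Appendix~A.3]{BK17}.

One point of the original statement needs correcting. It puts no regularity assumption on the observable, and without one the bound $\cO(\eps^2)$ is false. We prove a bound for all bounded observables which becomes $\cO(\eps^2)$ under a local Lipschitz condition, and we give a counterexample for continuous ones.

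Section~\ref{sec:framework} sets up the transfer operators, and section~\ref{sec:dmaps} contains the matrix construction and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:assumptions} examines the assumptions. The proof of the main result is completed in Appendices~\ref{app:mc}--\ref{app:bias}, and is independent of section~\ref{sec:assumptions}.

Our notation is close to that of~\cite{BK17}, and we use the numbering of its arXiv version. We write $\U(y,s)$ for the closed Euclidean ball, $\|f\|_\infty$ for the supremum norm, and $\osc_{\U}g$ for the essential supremum of $g$ on $\U$ minus its essential infimum.

\section{The transfer operator framework}\label{sec:framework}

Let $I$ be a set of $T$ time instances. For $t\in I$ let $\X_t\subset\R^d$ be a compact domain with smooth (or just Lipschitz) boundary, and let $\Phi_t:\X\to\X_t$ be a measurable map from the initial domain $\X$. It need not be injective. Initial states have the law $\mu$. We assume that the image of $\mu$ under $\Phi_t$ has a positive density $q_t\in C^3(\X_t)$. Vanishing densities and submanifolds are covered in section~\ref{sec:assumptions}. Observables $f:\X\to\R$ are bounded and measurable.

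The normalized Perron--Frobenius operator $\P_t$ is defined by requiring
\begin{equation}\label{eq:duality}
\int_{\X}\phi(\Phi_tx)f(x)\dd\mu(x)=\int_{\X_t}\phi(z)\,\P_tf(z)\,q_t(z)\dd z
\end{equation}
for all bounded measurable $\phi$. Thus $\P_t\one=\one$, $|\P_tf|\le\|f\|_\infty$, and $\P_t^*\phi=\phi\circ\Phi_t$.

Fix $r>0$ and let $h(s)=c_re^{-s}\one_{s\le r}$, with $c_r$ such that $\int_{\R^d}h(\|v\|^2)\dd v=1$. The kernel
\[
K_\eps(y,z)=\eps^{-d/2}\,h\big(\|y-z\|^2/\eps\big)
\]
has range $\rho:=\sqrt{r\eps}$. On $\X_t$ it defines the diffusion operators
\[
D_\eps g=\int_{\X_t}K_\eps(\cdot,z)g(z)\dd z,\qquad \cD_{\eps,t}g=\frac{D_\eps(q_tg)}{D_\eps q_t}.
\]
As in~\cite{BK17}, $\cD_{\eps,t}$ is regarded as a map from $L^2(q_t\dd z)$ to $L^2(D_\eps q_t\dd z)$. The symmetry of the kernel then gives $\cD_{\eps,t}^*=D_\eps$. Coherent sets are obtained from the leading eigenfunctions of
\[
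\frac1T\sum_{t\in I}\P_t^*\cD_{\eps,t}^*\cD_{\eps,t}\P_t .
\]

Throughout, $0<\eps\le\eps_0$, where $\eps_0$ is arbitrary but fixed. Constants $C$ may change from line to line. They may depend on $\eps_0$, $r$, the domains, the densities and the order $p$ of a moment, but not on $\eps$, $m$, $f$ or the point of evaluation.

\section{Diffusion maps on trajectories}\label{sec:dmaps}

\subsection{A single time slice}

Let $x^1,x^2,\dots$ be independent with law $\mu$. The data are the points $\Phi_tx^j$ with $j\le m$ and $t\in I$. Let $\mat P_{\eps,t}$ be the $m\times m$ matrix $\big(K_\eps(\Phi_tx^i,\Phi_tx^j)\big)_{i,j}$ with its rows normalized to sum to one. The forward-backward matrix of~\cite{BK17} and its continuous counterpart are
\begin{equation}\label{eq:B}
\mat B_{\eps,t}=\mathrm{diag}\big(\mat P_{\eps,t}^{\top}\one\big)^{-1}\mat P_{\eps,t}^{\top}\mat P_{\eps,t},
\qquad
\cB_{\eps,t}g=\frac{D_\eps(w\,\cD_{\eps,t}g)}{D_\eps w},\quad\text{where } w=\frac{q_t}{D_\eps q_t}.
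\end{equation}
A matrix $\mat A$ acts on observables by $\mat Af(x^i)=\sum_j\mat A(i,j)f(x^j)$.

\begin{lemma}\label{lem:slice}
For every $t\in I$ the following hold.
\begin{enumerate}[(i)]
\item For bounded $f$, $p\in\N$ and $i\le m$,
\[
\E\Big[\big|\mat B_{\eps,t}f(x^i)-\cB_{\eps,t}\P_tf(\Phi_tx^i)\big|^p\,\Big|\,x^i\Big]^{1/p}\le C\|f\|_\infty\,\eps^{-d/4}m^{-1/2}.
\]
\item For bounded $g$, and $y\in\X_t$ at distance more than $2\rho$ from $\partial\X_t$,
\[
\big|\cB_{\eps,t}g(y)-\cD_{\eps,t}^*\cD_{\eps,t}g(y)\big|\le C\eps^{3/2}\osc_{\U(y,2\rho)}g .
\]
\end{enumerate}
\end{lemma}

The proof is in Appendices~\ref{app:mc}--\ref{app:bias}, and the idea is as follows. A ball of radius $\rho$ holds on the order of $N=m\eps^{d/2}$ data points, and the rate in (i) is the Monte Carlo rate $N^{-1/2}$ for that many samples. In (ii), both terms average $\cD_{\eps,t}g$ over $\U(y,\rho)$, one with the extra weight $w$ and one without. This weight is $1+\cO(\eps)$, but on so small a ball it \emph{varies} only by $\cO(\eps^{3/2})$.

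\subsection{The space-time limit}

The space-time diffusion matrix and the corresponding operator are
\[
\mat Q_\eps=\frac1T\sum_{t\in I}\mat B_{\eps,t},\qquad
\cQ_\eps=\frac1T\sum_{t\in I}\P_t^*\cB_{\eps,t}\P_t .
\]

\begin{theorem}\label{thm:main}
Let $f$ be bounded and measurable.
\begin{enumerate}[(i)]
\item For all $p\in\N$ and $i\le m$,
\[
\E\Big[\big|\mat Q_\eps f(x^i)-\cQ_\eps f(x^i)\big|^p\,\Big|\,x^i\Big]^{1/p}\le C\|f\|_\infty\,\eps^{-d/4}m^{-1/2}.
\]
\item For fixed $\eps$, almost surely $\max_{i\le m}|\mat Q_\eps f(x^i)-\cQ_\eps f(x^i)|\to0$ as $m\to\infty$.
\item If each $\Phi_tx$ is at distance more than $2\rho$ from $\partial\X_t$, then
\[
\Big|\cQ_\eps f(x)-\frac1T\sum_{t\in I}\P_t^*\cD_{\eps,t}^*\cD_{\eps,t}\P_tf(x)\Big|
\le C\eps^{3/2}\max_{t\in I}\,\osc_{\U(\Phi_tx,2\rho)}\P_tf .
\]
\end{enumerate}
In particular, if the functions $\P_tf$ are Lipschitz, then almost surely, for all $x^i$ as in (iii),
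\begin{equation}\label{eq:main}
\lim_{m\to\infty}\mat Q_\eps f(x^i)=\frac1T\sum_{t\in I}\P_t^*\cD_{\eps,t}^*\cD_{\eps,t}\P_tf(x^i)+\cO(\eps^2),
\end{equation}
and the pointwise error for finite $m$ is $\cO(\eps^{-d/4}m^{-1/2})$.
\end{theorem}

\begin{proof}
Since $\P_t^*$ is composition with $\Phi_t$, parts (i) and (iii) follow by averaging Lemma~\ref{lem:slice} over $t$. By (i) with $p=6$, the sixth power of the maximum in (ii) has expectation at most $m\cdot\cO(m^{-3})$. This is summable in $m$, which gives (ii). For~\eqref{eq:main}, a Lipschitz function oscillates by $\cO(\sqrt\eps)$ on a ball of radius $2\rho$.
\end{proof}

The last assertion is~\cite[Theorem~3]{BK17}. We add three comments on how the statements compare.
\begin{enumerate}[(a)]
\item The finite-sample error is random. Part (i) bounds all its moments, hence also its size in probability, with no logarithmic factor and no relation between $m$ and $\eps$.
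\item The Lipschitz condition is needed only near the points $\Phi_tx^i$. It holds if $f$ is Lipschitz and the $\Phi_t$ are diffeomorphisms, since then $\P_tf=f\circ\Phi_t^{-1}$. Regularity is used tacitly in~\cite{BK17}: Lemma~1(iii) there is stated for bounded functions, but its proof involves a first derivative. Parts (i) and (ii) above need no regularity.
\item A boundary layer is also excluded in~\cite[section~3.1]{BK17}, with the larger width $\eps^\gamma$, $\gamma<\frac12$. Some exclusion is necessary in (iii), since $\cQ_\eps\one=\one$ while $D_\eps\one$ is about $\frac12$ at a smooth boundary point. Parts (i) and (ii) hold up to the boundary.
\end{enumerate}

\section{Which assumptions are needed?}\label{sec:assumptions}

\subsection{Rough observables}

For bounded $f$, Theorem~\ref{thm:main}(iii) gives the bias $\cO(\eps^{3/2})$. A lacunary series of Weierstrass type shows that this exponent is optimal, even at typical points.

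\begin{example}\label{ex:rough}
Let $d=T=1$, $\X=[1,2]$, $\Phi_t=\mathrm{id}$ and $q_t(z)=\frac37z^2$. Consider the continuous function
\[
f(z)=\sum_{l\ge1}l^{-2}e^{\ii\lambda_lz},\qquad\lambda_l=2^{l^2}.
\]
There is a sequence $\eps_k\to0$ along which, at every $y\in(1,2)$ and for large $k$,
\[
\big|\cQ_\eps f(y)-\cD_{\eps,t}^*\cD_{\eps,t}f(y)\big|\ge\frac{c\,\eps^{3/2}}{\log(1/\eps)}
\]
with some $c>0$; see Appendix~\ref{app:example}. So for the real or the imaginary part of $f$, equation~\eqref{eq:main} fails with positive probability.
\end{example}

\subsection{Vanishing densities and curved state spaces}

The positivity of $q_t$ serves only to make the constants uniform. The state spaces may also be submanifolds, as in~\cite[Lemma~1]{BK17}, but then $D_\eps$ must be normalized. Indeed, on the unit circle one has, for small $\eps$,
\[
D_\eps\one=\int h(v^2)\,(1-\eps v^2/4)^{-1/2}\dd v\ge1+c\eps ,
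\]
so~\eqref{eq:main} with $\cD^*_{\eps,t}=D_\eps$ would fail for $f=\one$. The right replacement is $g\mapsto D_\eps g/D_\eps\one$. It is the adjoint of $\cD_{\eps,t}$ when the domain carries the weight $q_tD_\eps\one$, and it equals $D_\eps$ in the interior of a flat domain.

\begin{theorem}\label{thm:ext}
Theorem~\ref{thm:main} extends as follows.
\begin{enumerate}[(i)]
\item If the $q_t$ are allowed to vanish, part (ii) still holds. Parts (i) and (iii) hold at every point whose images all have positive density, and so almost surely at $x^i$, with a constant depending on the point.
\item If the $\X_t$ are compact smooth $d$-dimensional submanifolds of $\R^n$, with or without boundary, all parts hold with $\cD_{\eps,t}^*g=D_\eps g/D_\eps\one$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:ext}.

\section{Conclusion}

The convergence of space-time diffusion maps rests on two elementary facts: the inequality~\eqref{eq:inner} for the sampling error and the identity~\eqref{eq:identity} for the bias. Neither involves the dynamics or the smoothness of the kernel. Like the theorem of Banisch and Koltai, our result concerns the action of $\mat Q_\eps$ on a given observable. Convergence of the eigenvectors used for clustering requires further arguments, for instance along the lines of~\cite{CW21,WR21}.

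\appendix

\section{Proofs}

We fix $t$ and drop it from the notation. We abbreviate $K=K_\eps$, $D=D_\eps$, $q_\eps=Dq$, $y^j=\Phi x^j$ and $N=m\eps^{d/2}$. For $z\in\X_t$, the volume of $\X_t\cap\U(z,\rho)$ is comparable to $\eps^{d/2}$, and so is $1/K(z,\cdot)$ on this set. Since $q$ is continuous and positive, there is a constant $L\ge1$ with
\begin{equation}\label{eq:bounds}
L^{-1}\le q_\eps\le L\quad\text{on }\X_t .
\end{equation}

\subsection{Monte Carlo sums}\label{app:mc}

\begin{lemma}\label{lem:mc}
Let $N\ge1$, $|\phi|\le M\eps^{-d/2}$ and $\int|\phi|\dd\mu\le M$. Put
\[
Z=\sqrt N\Big(\frac1m\sum_{j=1}^m\phi(x^j)-\int\phi\dd\mu\Big).
\]
Then for all $i,k\le m$, possibly equal, $\E[|Z|^p\,|\,x^i,x^k]$ is bounded by a constant depending only on $M$ and $p$. The function $\phi$ may depend on $x^i$ and $x^k$.
\end{lemma}

\begin{proof}
Work conditionally on $x^i$ and $x^k$. Write $Z=\sum_j\zeta_j$ with $\zeta_j=\frac{\sqrt N}{m}(\phi(x^j)-\int\phi\dd\mu)$, so that $|\zeta_j|\le2M/\sqrt N\le2M$. For $j\ne i,k$ the $\zeta_j$ are independent, with mean zero and variance at most $M^2/m$. Since $e^s\le1+s+e^{2M}s^2$ for $|s|\le2M$,
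\[
\E[e^{\pm Z}\,|\,x^i,x^k]\le e^{4M}\big(1+e^{2M}M^2/m\big)^m\le\exp\big(4M+e^{2M}M^2\big).
\]
Finally, $|Z|^p\le p!\,(e^Z+e^{-Z})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:slice}(i)}\label{app:sampling}

Let $|f|\le1$. Both quantities to be compared are weighted averages and lie in $[-1,1]$, so we may assume $N\ge1$. All expectations below are conditional on $x^i$, and $y=y^i$. Put
\[
\hat q(z)=\frac1m\sum_jK(z,y^j),\qquad \hat u(z)=\frac1m\sum_jK(z,y^j)f(x^j),\qquad u=D(q\,\P f).
\]
By~\eqref{eq:duality}, $\hat q(z)$ and $\hat u(z)$ are Monte Carlo sums for $q_\eps(z)$ and $u(z)$. Also $|\hat u|\le\hat q$ and $|u|\le q_\eps$. Written out,~\eqref{eq:B} says that $\mat Bf(x^i)=\hat S_f/\hat S_\one$ and $\cB\P f(y)=S_f/S_\one$, where
\[
\hat S_f=\frac1m\sum_kK(y,y^k)\frac{\hat u(y^k)}{\hat q(y^k)^2},\qquad
S_f=\int K(y,z)\frac{u(z)}{q_\eps(z)^2}\,q(z)\dd z .
\]
We proceed in three steps.

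\begin{enumerate}
\item \emph{The quotient.} We have $|\hat S_f|\le\hat S_\one$, $S_\one\ge q_\eps(y)/L\ge L^{-2}$, and
\[
\frac{\hat S_f}{\hat S_\one}-\frac{S_f}{S_\one}=\frac1{S_\one}\Big[(\hat S_f-S_f)-\frac{\hat S_f}{\hat S_\one}(\hat S_\one-S_\one)\Big].
\]
So it suffices to bound the moments of $\sqrt N(\hat S_f-S_f)$ for all $|f|\le1$, including $f=\one$.

\item \emph{The inner sums.} Let $\delta_k=|\hat u-u|(y^k)+|\hat q-q_\eps|(y^k)$. We claim that
\begin{equation}\label{eq:inner}
\Big|\frac{\hat u}{\hat q^2}-\frac{u}{q_\eps^2}\Big|(y^k)\le C\big(\delta_k+N\delta_k^3\big).
\end{equation}
If $\delta_k\le1/(2L)$, then the values of $(\hat u,\hat q)$ and $(u,q_\eps)$ at $y^k$ lie in the convex set $\{(a,b):|a|\le b,\ b\ge1/(2L)\}$. There $a/b^2$ has bounded gradient, which gives the bound $C\delta_k$. If $\delta_k>1/(2L)$, we use that the term $j=k$ alone gives $\hat q(y^k)\ge c_r/N$. The left-hand side is then at most $N/c_r+L\le CN\delta_k^3$.

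The right-hand side of~\eqref{eq:inner} is $CW_k/\sqrt N$, where $W_k=\sqrt N\delta_k+(\sqrt N\delta_k)^3$. By Lemma~\ref{lem:mc}, $\E[W_k^{2p}\,|\,x^i,x^k]\le C$.

\item \emph{The outer sum.} Let $\tilde S_f$ be $\hat S_f$ with $\hat u/\hat q^2$ replaced by $u/q_\eps^2$. This is a Monte Carlo sum for $S_f$, and $|u/q_\eps^2|\le L$. Hence $\sqrt N(\tilde S_f-S_f)$ has bounded moments by Lemma~\ref{lem:mc}. By step~2,
\[
\sqrt N\,|\hat S_f-\tilde S_f|\le C\sum_k\pi_kW_k,\qquad\pi_k:=\frac1mK(y,y^k).
\]
The total weight $\sum_k\pi_k=\hat q(y)$ has bounded moments, by Lemma~\ref{lem:mc} and~\eqref{eq:bounds}. H\"older's inequality gives
\[
\Big(\sum_k\pi_kW_k\Big)^p\le\hat q(y)^{p-1/2}\Big(\sum_k\pi_kW_k^{2p}\Big)^{1/2}\le\hat q(y)^{2p-1}+\sum_k\pi_kW_k^{2p}.
\]
As $\pi_k$ depends only on $x^i$ and $x^k$, the right-hand side has expectation at most $\E[\hat q(y)^{2p-1}]+C\,\E[\hat q(y)]\le C$.
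\end{enumerate}
Since $N^{-1/2}=\eps^{-d/4}m^{-1/2}$, the proof is complete. \qed

\subsection{Proof of Lemma~\ref{lem:slice}(ii)}\label{app:bias}

Put $G=\cD g$ and $\beta=\cB g(y)$. The definition of $\beta$ says that $D\big(w\,(G-\beta)\big)(y)=0$. Therefore
\begin{equation}\label{eq:identity}
DG(y)-\beta\,D\one(y)=\int K(y,z)\Big(1-\frac{w(z)}{w(y)}\Big)\big(G(z)-\beta\big)\dd z .
\end{equation}
As $D\one(y)=1$, the left-hand side is the difference to be estimated. We bound the two factors in the integrand for $z\in\U(y,\rho)$.

Both $G(z)$ and $\beta$ are weighted averages of $g$ over $\U(y,2\rho)$, so $|G(z)-\beta|\le\osc_{\U(y,2\rho)}g$.

Next, let $\sigma^2=\int h(\|v\|^2)v_1^2\dd v$. Taylor's formula and the rotational symmetry of the kernel give
\begin{equation}\label{eq:taylor}
\frac1{w(z)}=\frac1{q(z)}\int h(\|v\|^2)\,q(z+\sqrt\eps v)\dd v=1+\eps\,a(z)+\cO(\eps^{3/2}),\qquad a=\frac{\sigma^2\Delta q}{2q}.
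\end{equation}
The function $a$ is $C^1$, so $a(z)-a(y)=\cO(\sqrt\eps)$. Since $w$ is bounded by~\eqref{eq:bounds},
\[
1-\frac{w(z)}{w(y)}=w(z)\Big(\frac1{w(z)}-\frac1{w(y)}\Big)=\cO(\eps^{3/2}).
\]
Inserting the two bounds into~\eqref{eq:identity} proves the claim. \qed

\subsection{Verification of Example~\ref{ex:rough}}\label{app:example}

Fix $y\in(1,2)$ and let $\eps$ be small. Near $y$ we have $1/w(z)=1+\sigma^2\eps z^{-2}$ exactly. So for $z=y+\sqrt\eps v$ with $v^2\le r$,
\[
1-\frac{w(z)}{w(y)}=-2\sigma^2y^{-3}\eps^{3/2}v+\cO(\eps^2).
\]
Moreover $G=Df+\cO(\sqrt\eps)$, because $f$ is bounded and $q$ is Lipschitz and positive. We insert both into~\eqref{eq:identity}. The constant $\beta$ drops out of the leading term, since $vh(v^2)$ is odd, and we obtain
\[
DG(y)-\beta=-2\sigma^2y^{-3}\eps^{3/2}\sum_{l\ge1}l^{-2}e^{\ii\lambda_ly}\,\Psi(\lambda_l\sqrt\eps)+\cO(\eps^2),
\]
where
\[
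\Psi(\theta)=\int vh(v^2)e^{\ii\theta v}\dd v\cdot\int h(v^2)e^{\ii\theta v}\dd v .
\]
We have $\Psi(0)=0$ and $\Psi'(0)=\ii\sigma^2\neq0$. Together with an integration by parts, this gives $|\Psi(\theta)|\le C\min(\theta,1/\theta)$ for $\theta>0$. Choose $\theta_0>0$ with $\Psi(\theta_0)\ne0$, and set $\sqrt{\eps_k}=\theta_0/\lambda_k$. For $\eps=\eps_k$ the term $l=k$ has modulus $k^{-2}|\Psi(\theta_0)|$, while all other terms add up to $\cO(4^{-k})$. Since $k^2$ is comparable to $\log(1/\eps_k)$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:ext}}\label{app:ext}

\begin{enumerate}[(i)]
\item Let $\mathbb S$ be the support of $q$, and put $w=0$ where $q=0$. Appendix~\ref{app:sampling} uses the lower bound in~\eqref{eq:bounds} only on $\mathbb S\cap\U(y,\rho)$, since no other points contribute to $\hat S_f$ or $S_f$.

Given $\eps_1>0$, cover $\mathbb S$ by finitely many balls of radius $\frac12\sqrt{r\eps_1}$ with centers in $\mathbb S$. Each has positive mass, and for $\eps\ge\eps_1$ every $\U(z,\rho)$ with $z\in\mathbb S$ contains one of them. So $q_\eps$ is bounded below on $\mathbb S$, uniformly for $\eps_1\le\eps\le\eps_0$. In this range Lemma~\ref{lem:slice}(i) holds with a constant depending on $\eps_1$, which already gives Theorem~\ref{thm:main}(ii). So does Lemma~\ref{lem:slice}(ii) if $q(y)>0$, because $|G-\beta|\le\osc_{\U(y,2\rho)}g$ inside $\U(y,\rho)$.

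If $q(y)>0$, choose $\eps_1$ so that $q\ge q(y)/2$ on $\X_t\cap\U(y,2\sqrt{r\eps_1})$. For $\eps\le\eps_1$ the proofs in Appendices~\ref{app:sampling} and~\ref{app:bias} then apply unchanged.

\item The bounds~\eqref{eq:bounds} remain true, and Appendix~\ref{app:sampling} uses no other geometric information. In Appendix~\ref{app:bias} we divide~\eqref{eq:identity} by $D\one(y)$. It remains to prove the expansion $1/w=1+\eps a+\cO(\eps^{3/2})$ with a $C^1$ function $a$. By compactness we may work locally, and as in (i) only small $\eps$ matter. If there is a boundary, we extend $\X_t$ and $q$ slightly across it. For small $\eps$ this does not change $q_\eps$ at distance more than $\rho$ from the boundary.

We use coordinates in which the distance to $z$ is exactly Euclidean. This is the Morse lemma~\cite{Mi63}, and here it has a direct proof. For a local parametrization $\varphi$ write
\[
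\varphi(\eta)-\varphi(\xi)=A\,(\eta-\xi),\qquad A=\int_0^1\varphi'\big(\xi+s(\eta-\xi)\big)\dd s,
\]
and set $v=(A^{\top}A)^{1/2}(\eta-\xi)\in\R^d$. For $\eta$ near $\xi$, the matrix $A$ has rank $d$, so $v$ is smooth in $(\xi,\eta)$, and $\|v\|=\|\varphi(\eta)-\varphi(\xi)\|$. At $\eta=\xi$ the derivative $\partial v/\partial\eta=(\varphi'^{\top}\varphi')^{1/2}$ is invertible. The inverse function theorem thus gives parametrizations $v\mapsto\psi_z(v)$ around $z=\varphi(\xi)$, smooth in $(z,v)$, with $\|\psi_z(v)-z\|=\|v\|$. Since $\psi_z'(0)=\varphi'(\varphi'^{\top}\varphi')^{-1/2}$ is an isometry, the volume element $J(z,v)\dd v$ has $J(z,0)=1$.

For small $\eps$, the map $\psi_z$ takes $\{\|v\|\le\rho\}$ onto $\X_t\cap\U(z,\rho)$, because the manifold is embedded. With the $C^3$ function $F(z,v)=q(\psi_z(v))J(z,v)$ we get
\[
q_\eps(z)=\int h(\|v\|^2)F(z,\sqrt\eps v)\dd v=q(z)+\tfrac12\sigma^2\eps\,\Delta_vF(z,0)+\cO(\eps^{3/2}).
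\]
This is the expansion in~\eqref{eq:taylor}, with the $C^1$ function $a=\sigma^2\Delta_vF(\cdot,0)/(2q)$. \qed
\end{enumerate}

\end{document}
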